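# A short proof that the Roller boundary is the Poisson boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernós identified the Poisson boundary of a group acting properly and nonelementarily on a finite-dimensional CAT(0) cube complex with the Roller boundary, for random walks of finite entropy and finite logarithmic moment. We give a short proof. One martingale argument constructs the boundary point and shows that it is regular. A compactness argument and a count of halfspaces then give maximality. A brief supplement removes the moment hypothesis.

## 1. Introduction

Throughout, a countable group $\Gamma$ acts by automorphisms on a CAT(0) cube complex $X$ of dimension $D<\infty$ with countably many cubes. The Roller boundary is $\partial X$, the edge metric is $d$, and $|g|=d(o,go)$ for a base vertex $o$.

The action is *nonelementary* if it has no finite orbit in $X$ or in the visual boundary. A hyperplane is *essential* if an orbit goes arbitrarily far from it on both sides. The action is *essential* if every hyperplane is. An element *inverts* a hyperplane if it exchanges the two sides. A probability measure on $\Gamma$ is *generating* if its support generates $\Gamma$ as a semigroup. Regular points are defined in Section 2.

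**Theorem A.** *Suppose that the action is nonelementary and has finite vertex stabilizers (as every proper action does). Let $\mu$ be a generating probability measure of finite entropy with $\sum_g\mu(g)\log(1+|g|)<\infty$.*

1. *If the action is essential, there is a probability measure $\nu$ on $\partial X$ such that $(\partial X,\nu)$ is the Poisson boundary of $(\Gamma,\mu)$. It gives full measure to the regular points.*
2. *More generally, suppose that no inessential hyperplane is inverted. Then $(\partial X,\nu)$ is the Poisson boundary for a measure $\nu$ carried by the regular points of the essential core $Y\subset X$.*
3. *In the remaining case, (2) applies to the cubical subdivision of $X$, and no measure makes $\partial X$ itself the Poisson boundary.*

This is the Main Theorem of Fernós [F], with the treatment of inessential hyperplanes made explicit. The statement in [F] does not mention the core, but regularity and maximality are proved there for essential actions. Both qualifications are necessary. Let $T$ be the Cayley tree of $F_2$. Then $T\times[0,1]$ has no regular points, so regularity must refer to the core. The action of $F_2\times\mathbb Z/2$ on $T\times[0,1]$, an example from [BT], falls under (3). Thus we identify $\partial X$ with the Poisson boundary in every case where this is true.

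**Theorem B.** *Theorem A holds without the moment hypothesis.*

### Previous work

Nevo and Sageev [NS] treated cocompact actions on locally finite complexes. The general proof in [F], which builds on [CFI], has three stages.

- The boundary map comes from Zimmer amenability, the relative isometric ergodicity of Bader and Furman [BF], and a case analysis of the halfspaces of measure $1/2$.
- Regularity comes from a second ergodic argument on pairs of boundary points.
- Maximality comes from Euclidean embeddings of intervals and Kaimanovich's strip criterion [K].

Fernós, Lécureux and Mathéus [FLM] went on to prove convergence of the walk and uniqueness of the stationary measure. Bader and Taller [BT] carried out the first stage for general median algebras, again using [BF]. Chawla, Forghani, Frisch and Tiozzo [CFFT] used Gouëzel's pivots to identify the Poisson boundary of acylindrically hyperbolic groups under finite entropy alone. Their theorem covers proper nonelementary actions with a contracting isometry, but not, for example, cocompact lattices in products of trees.

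### What is new

The main contribution is the proof. Proposition 4 replaces the first two stages by one observation: a hyperplane cannot cut both members of a strongly separated pair, so the martingale limit of any stationary measure is a regular point. Lemmas 5 and 6 replace the strips.

We use no amenability, ergodicity theorem, reflected walk, embedding of intervals or strip criterion. We use no result of [F] or [CFI]. Beyond basic facts on cube complexes, martingales and entropy, the only inputs are three geometric results of Caprace and Sageev, all of which [F] also uses. The two classical probabilistic lemmas that we need are proved in full.

Sections 2–5 prove Theorem A(1), and Section 6 deduces (2) and (3). Section 7 proves Theorem B and is not needed for Theorem A. To my knowledge, Theorem B is new for general reducible complexes.

## 2. Cube complexes

A point of the Roller compactification $\overline X$ is a choice of one side of each hyperplane such that any two chosen sides meet. The space $\overline X$ is compact and metrizable. The vertices are dense in it, and $\partial X$ is their complement. We regard a halfspace $h$ as a clopen subset of $\overline X$, with complement $h^*$. Finite intersections of halfspaces form a base of the topology.

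Say that $h$ *cuts* a set if both $h$ and $h^*$ meet that set. Halfspaces $h,k$ are *transverse* if $h$ cuts both $k$ and $k^*$. We use the following basic facts; see [R] and [CS, §2].

- **(X1)** For vertices $x,y$, the distance $d(x,y)$ is the number of halfspaces containing $y$ but not $x$. A pairwise transverse family has at most $D$ members.
- **(X2)** Let $A$ be a nonempty finite intersection of halfspaces and $x$ a vertex. There is a unique vertex $\pi_A(x)\in A$ nearest to $x$. A hyperplane separates $x$ from $\pi_A(x)$ if and only if it separates $x$ from $A$.
- **(X3)** There is a decomposition $X=X_1\times\dots\times X_r$ into irreducible factors, which $\Gamma$ permutes. Correspondingly, $\overline X=\prod\overline X_i$ and $d=\sum d_i$, and the halfspaces split into classes $\mathfrak H_1,\dots,\mathfrak H_r$. Halfspaces in different classes are transverse.

A *fibre* is a fibre of one of the projections $\overline X\to\overline X_i$. The group $\Gamma$ permutes the fibres.

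Two disjoint hyperplanes are *strongly separated* if no hyperplane crosses both [BC]. We quote three results on finite-dimensional CAT(0) cube complexes from [CS, §1.2 and Proposition 3.5].

- **(CS1) Flipping.** If a group acts essentially and without a fixed point in the visual boundary, then for every halfspace $h$ it has an element $g$ with $gh\subset h^*$.
- **(CS2) Irreducibility criterion.** An unbounded irreducible complex admitting such an action has a strongly separated pair of hyperplanes.
- **(CS3) Essential core.** A nonelementary action without inversions preserves a nonempty convex subcomplex on which it is essential.

For $k,h\in\mathfrak H_i$, write $k\Subset h$ if $k\subsetneq h$ and **no member of $\mathfrak H_i$ cuts both $k$ and $h^*$**. Equivalently, $k\subsetneq h$ and their hyperplanes are strongly separated in $X_i$. This relation is $\Gamma$-invariant, and
$$k\Subset h\iff h^*\Subset k^*,\qquad\qquad k'\subset k\Subset h\subset h'\implies k'\Subset h'.$$

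Following [F], a point $\zeta\in\overline X$ is *regular* if, for each $i$ and all $h,h'\in\mathfrak H_i$ containing $\zeta$, some $k\ni\zeta$ satisfies $k\Subset h$ and $k\Subset h'$. By (X1), no vertex lies in all terms of an infinite strictly decreasing sequence of halfspaces. In particular, regular points lie in $\partial X$.

The following observation is known; compare [F] and [KS].

**Lemma 1.** *If $k_1\Supset k_2\Supset\cdots$ is an infinite chain in $\mathfrak H_i$, then $\bigcap k_n$ lies in one fibre. A point lying in such an intersection for every $i$ is regular.*

*Proof.* Let $h\in\mathfrak H_i$, and pick vertices $x\in h$ and $y\in h^*$. For large $n$ both lie in $k_n^*$. Then $h$ cuts $k_n^*$, so it does not cut $k_{n+1}$. Thus no member of $\mathfrak H_i$ cuts $\bigcap k_n$, which is the first claim. It also follows that if $h,h'\in\mathfrak H_i$ contain a point of $\bigcap k_n$, then $k_{n+1}\Subset k_n\subset h\cap h'$ for large $n$. ∎

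## 3. The boundary point

In Sections 3–5 the action is essential and nonelementary, and $\mu$ is generating. Write $g\nu(S)=\nu(g^{-1}S)$. Fix a probability measure $\nu$ on $\overline X$ that is *stationary*, meaning that $\nu=\sum_g\mu(g)\,g\nu$. One exists by compactness.

**Lemma 2.** *(a) Each $\mathfrak H_i$ contains a halfspace $s$ with $\gamma s\Subset s$ for some $\gamma\in\Gamma$.*

*(b) Every fibre is $\nu$-null.*

*Proof.* Every finite-index subgroup of $\Gamma$ acts essentially and without a fixed point in the visual boundary.

(a) The finite-index subgroup preserving all factors acts on $X_i$ with the same two properties, since the visual boundary of $X_i$ embeds equivariantly in that of $X$. So (CS2) gives $k\Subset s$ in $\mathfrak H_i$. By (CS1), choose $g,g'$ with $gs\subset s^*\subset k^*$ and $g'k^*\subset k$. Then $g'gs\subset k\Subset s$.

(b) The masses of all fibres sum to at most $r$. If some mass is positive, the fibres of maximal mass therefore form a finite nonempty set. This set is $\Gamma$-invariant, because $\nu(F)=\sum_g\mu(g)\nu(g^{-1}F)$ and $\mu$ is generating. So a finite-index subgroup preserves a fibre $F$. Choose a halfspace $h\supset F$. No element of that subgroup sends $h$ into $h^*$, contrary to (CS1). ∎

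Let $g_1,g_2,\dots$ be independent with law $\mu$. Put $w_0=e$ and $w_n=g_1\cdots g_n$. If $\zeta$ is a function of $(g_1,g_2,\dots)$, let $\zeta^{(n)}$ be the same function of $(g_{n+1},g_{n+2},\dots)$. It has the law of $\zeta$ and is independent of $g_1,\dots,g_n$.

The next lemma is due to Furstenberg [Fu] and to Guivarc'h and Raugi [GR].

**Lemma 3.** *For each Borel set $S\subset\overline X$ there is a random variable $L(S)$ with mean $\nu(S)$ such that, almost surely, $w_ng\nu(S)\to L(S)$ for every $g\in\Gamma$.*

*Proof.* Put $f(g)=g\nu(S)$. By stationarity, $f(w_n)$ is a martingale with values in $[0,1]$. Let $L(S)$ be its limit. Given $g$, choose $m$ with $c=\mathbb P(w_m=g)>0$. By independence and orthogonality of martingale increments,
$$c\sum_n\mathbb E\big[(f(w_ng)-f(w_n))^2\big]\le\sum_n\mathbb E\big[(f(w_{n+m})-f(w_n))^2\big]=\sum_n\mathbb E\big[f(w_{n+m})^2-f(w_n)^2\big]\le m.$$
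Hence $f(w_ng)-f(w_n)\to0$ almost surely. ∎

**Proposition 4.** *The regular points have full $\nu$-measure. There is a random point $\xi\in\overline X$ with law $\nu$ such that, almost surely, $w_n\nu(h)\to\mathbf 1_h(\xi)$ for every halfspace $h$, and $\xi=w_n\xi^{(n)}$ for every $n$.*

*Proof.* For a halfspace $h$, define its *deep part*
$$h^\circ=\bigcup\{k:k\Subset h\}\subset h.$$
Fix $\varepsilon>0$. We claim that there is a finite set $Q\subset\Gamma$ such that
$$\max_{q\in Q}\ \max\{q\nu(h^\circ),\ q\nu((h^*)^\circ)\}>1-\varepsilon\qquad\text{for every halfspace }h.\tag{1}$$

It suffices to treat $h\in\mathfrak H_i$ for one $i$ at a time. Take $s,\gamma$ from Lemma 2(a), and put $s_j=\gamma^js$ for $j\in\mathbb Z$. Lemmas 1 and 2(b) give $\nu(s_j)\to0$ and $\nu(s_{-j}^*)\to0$ as $j\to+\infty$. So for some large $j$,
$$\gamma^j\nu(s_2)>1-\varepsilon,\qquad \gamma^{-j}\nu(s_{-1}^*)>1-\varepsilon .$$
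No $h\in\mathfrak H_i$ cuts both $s_1$ and $s_0^*$, so one of these two sets lies in $h$ or in $h^*$. Since $s_2\Subset s_1$ and $s_{-1}^*\Subset s_0^*$, one of $s_2,s_{-1}^*$ lies in $h^\circ$ or in $(h^*)^\circ$. Thus the two elements $\gamma^{\pm j}$ serve for all of $\mathfrak H_i$. This proves (1).

Apply (1) to $w_n^{-1}h$ and let $n\to\infty$, using Lemma 3. Then let $\varepsilon\to0$. We find that $L(h^\circ)=1$ or $L((h^*)^\circ)=1$. Since $L(h)+L(h^*)=1$, almost surely
$$L(h)=L(h^\circ)\in\{0,1\}\qquad\text{for every }h.\tag{2}$$

Taking expectations in (2) gives $\nu(h\setminus h^\circ)=0$. So $\nu$-almost every $\zeta$ has the following property:
$$\text{for every halfspace }h\ni\zeta\text{ there is }k\Subset h\text{ with }\zeta\in k.\tag{3}$$
Iterating (3) produces an infinite chain in each $\mathfrak H_i$, so such points are regular by Lemma 1.

By (2), exactly one side $h$ of each hyperplane has $L(h)=1$. Any two such sides meet, since both eventually have $w_n\nu$-measure above $1/2$. These sides define a point $\xi\in\overline X$. For a finite intersection $S$ of halfspaces we have $L(S)=\mathbf 1_S(\xi)$, and so $\mathbb P(\xi\in S)=\nu(S)$. Hence $\xi$ has law $\nu$. Finally, $L(h)=L^{(n)}(w_n^{-1}h)$, which says that $\xi=w_n\xi^{(n)}$. ∎

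## 4. Bottlenecks

From now on, vertex stabilizers are finite. Fix any base vertex $o$ and put
$$\ell(g)=\big(d_1(o,go),\dots,d_r(o,go)\big).$$
The next two lemmas will show that, with high probability, $\xi$ and $\ell(w_n)$ determine $w_n$ up to boundedly many choices.

A *bottleneck* is a pair $(A,B)$ of the form
$$A=a_1\cap\dots\cap a_r,\qquad B=b_1\cap\dots\cap b_r,\qquad a_i,b_i\in\mathfrak H_i,\quad a_i\Subset b_i^*.$$
No halfspace cuts both $A$ and $B$. By (X2), a hyperplane separating $\pi_A(x)$ from $\pi_A(y)$ cuts $A$ and separates $x$ from $y$. Therefore $\pi_A$ is constant on the vertices of $B$. Call its value the *gate* of $(A,B)$. (It is an endpoint of the bridge studied in [BC, CFI].)

**Lemma 5.** *For every $\varepsilon>0$ there is a finite set $\mathcal F$ of bottlenecks such that, for every $x\in\overline X$,*
$$\nu\{\zeta:\ x\in B\text{ and }\zeta\in A\text{ for some }(A,B)\in\mathcal F\}>1-\varepsilon.$$

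*Proof.* Fix $x$. Almost every $\zeta$ satisfies (3) and, by Lemma 2(b), differs from $x$ in every coordinate. For such a $\zeta$, choose $b_i\in\mathfrak H_i$ containing $x$ but not $\zeta$, and then $a_i\Subset b_i^*$ containing $\zeta$. This gives a bottleneck with $x\in B$ and $\zeta\in A$.

There are countably many bottlenecks, so finitely many of them, all with $x\in B$, give the inequality for this $x$. The same ones work on the intersection of their sets $B$, which is a neighbourhood of $x$. Finitely many such neighbourhoods cover $\overline X$. ∎

**Lemma 6.** *For each bottleneck $(A,B)$ there is $C<\infty$ such that, for all $\zeta\in\overline X$ and $v\in\mathbb Z^r$, at most $C$ elements $g\in\Gamma$ satisfy*
$$o\in gB,\qquad\zeta\in gA,\qquad\ell(g)=v.$$

*Proof.* Two halfspaces containing $\zeta$ but not $o$ are transverse or nested. If they are strictly nested, their distances from $o$ differ, by (X1) and (X2). So at most $D$ such halfspaces lie at any given distance from $o$.

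Let $p$ be the gate and $t=d(o,p)$. For $g$ as in the statement, write $gA=k_1\cap\dots\cap k_r$ with $k_i\in\mathfrak H_i$. Each $k_i$ contains $\zeta$ but not $o$. Since $gp=\pi_{gA}(o)$, we have $d(o,k_i)=d_i(o,gp)$, and this is within $t$ of $v_i$. So there are at most $D(2t+1)$ choices for each $k_i$. These choices determine $gA$, and hence $gp$. Take $C=(D(2t+1))^r\,|\mathrm{Stab}(p)|$. ∎

## 5. Maximality

Assume now that $\mu$ has finite entropy. We write $H$ for Shannon entropy.

Let $Z$ be the point of the Poisson boundary determined by the walk. It satisfies $Z=w_nZ^{(n)}$. It is universal with this property: any measurable function $\zeta$ of the increments, with values in a standard Borel $\Gamma$-space and with $\zeta=w_n\zeta^{(n)}$, is an equivariant function of $Z$ (see [K]). This applies to $\xi$. So $(\partial X,\nu)$ is the Poisson boundary as soon as $Z$ is, conversely, a function of $\xi$.

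The following is the averaged form of Kaimanovich's entropy criterion [K].

**Lemma 7.** *If $H(w_n\mid\xi)/n\to0$, then $(\partial X,\nu)$ is the Poisson boundary.*

*Proof.* Put $G_n=(g_1,\dots,g_n)$, and let $\zeta$ be either $\xi$ or $Z$. Given $G_{k-1}$, the variables $\zeta$ and $\zeta^{(k-1)}$ determine each other. Hence $H(g_k\mid G_{k-1},\zeta)=H(g_1\mid\zeta)$. Also, $G_n$ and $\zeta=w_n\zeta^{(n)}$ are conditionally independent given $w_n$. Two applications of the chain rule give
$$nH(g_1\mid\zeta)=H(G_n\mid\zeta)=H(w_n\mid\zeta)+H(G_n\mid w_n).$$
Subtract the identities for $Z$ from those for $\xi$. With $\delta=H(g_1\mid\xi)-H(g_1\mid Z)\ge0$, we get
$$n\delta=H(G_n\mid\xi)-H(G_n\mid Z)\le H(w_n\mid\xi).$$
Thus $\delta=0$. Since $\xi$ is a function of $Z$, this says that $Z$ is conditionally independent of every $G_n$ given $\xi$. But $Z$ is a function of $(g_1,g_2,\dots)$. So it is conditionally independent of itself given $\xi$, and is therefore a function of $\xi$. ∎

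Recording an increment on a rare event costs little entropy, a fact also used in [CFFT]. For any event $E$, let $g_k^E$ equal $g_k$ on $E$ and a blank symbol off $E$. The function $\eta(t)=-t\log t$ increases on $[0,1/3]$ and satisfies $\eta(1-t)\le t$. So if $\mathbb P(E)\le\varepsilon\le1/3$, then
$$H(g_k^E)\le\varphi(\varepsilon):=\varepsilon+\sum_g\eta\big(\min\{\varepsilon,\mu(g)\}\big).\tag{4}$$
By finite entropy and dominated convergence, $\varphi(\varepsilon)\to0$ as $\varepsilon\to0$.

**Proposition 8.** *If $H(\ell(w_n))/n\to0$, then $(\partial X,\nu)$ is the Poisson boundary.*

*Proof.* Fix $0<\varepsilon\le1/3$ and take $\mathcal F$ from Lemma 5. For a given $n$, let $E$ be the event that no $(A,B)\in\mathcal F$ satisfies both $o\in w_nB$ and $\xi\in w_nA$. The point $w_n^{-1}\xi=\xi^{(n)}$ has law $\nu$ and is independent of $w_n^{-1}o$. Hence $\mathbb P(E)\le\varepsilon$.

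Put $V=(g_1^E,\dots,g_n^E)$. This variable tells us whether $E$ occurs, and on $E$ it determines $w_n$. Off $E$, Lemma 6 shows that $\xi$ and $\ell(w_n)$ leave at most $C_{\mathcal F}$ possibilities for $w_n$, where $C_{\mathcal F}$ does not depend on $n$. By (4),
$$H(w_n\mid\xi)\le n\varphi(\varepsilon)+H(\ell(w_n))+\log C_{\mathcal F}.$$
Divide by $n$, let $n\to\infty$ and then $\varepsilon\to0$, and apply Lemma 7. ∎

**Proof of Theorem A(1).** The weights $\frac12(1+j)^{-2}$, $j\ge0$, have sum less than $1$. Gibbs' inequality therefore gives $H(N)\le\log 2+2\,\mathbb E\log(1+N)$ for every nonnegative integer random variable $N$. Hence
$$H(\ell(w_n))\le r\log2+2r\,\mathbb E\log(1+|w_n|).$$
For any $R>0$, the triangle inequality gives
$$\log(1+|w_n|)\le\log(1+nR)+\sum_{k=1}^n\mathbf 1_{\{|g_k|>R\}}\log(1+|g_k|).$$
Take expectations, divide by $n$, and let $n\to\infty$ and then $R\to\infty$. The moment hypothesis yields $H(\ell(w_n))/n\to0$. Propositions 4 and 8 finish the proof. ∎

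## 6. Inessential actions

**Proof of Theorem A(2) and (3).** The action on the cubical subdivision $X'$ is nonelementary, has finite vertex stabilizers, and has no inversions. By (CS3), it is essential on an invariant convex subcomplex $Y'\subset X'$.

Each hyperplane $W$ of $X$ is flanked by two parallel hyperplanes of $X'$. If $W$ is inessential, so are these two, and neither crosses $Y'$. Thus $Y'$ lies either inside $W$ or strictly on one side of $W$.

Suppose that no inessential hyperplane of $X$ is inverted. We choose a side of each inessential $W$ in a $\Gamma$-invariant way. If $Y'\not\subset W$, take the side containing $Y'$. For the other hyperplanes, choose a side for one representative of each orbit and translate it.

Let $Y$ be the subcomplex spanned by the vertices of $X$ lying on all chosen sides. It is convex and invariant. It is nonempty: a vertex of $Y'$ is the centre of a cube of $X$, and some corner of that cube lies on all chosen sides. The hyperplanes crossing $Y$ are exactly the essential ones, so $Y$ is the essential core, and the action on it is essential and nonelementary.

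The moment hypothesis does not depend on the base vertex, so part (1) applies to $Y$. Adding the chosen sides embeds $\partial Y$ equivariantly in $\partial X$. This proves (2). In particular, (2) always applies to $X'$.

Now suppose that an inessential $W$ is inverted. The invariant set $Y'$ must then lie in $W$, and hence in every translate of $W$. At most $D$ hyperplanes pass through a point, so a side $h$ of $W$ has finite orbit. This orbit contains $h^*$. By the maximum argument of Lemma 2(b), a stationary measure $\vartheta$ is constant on the orbit, so $g\vartheta(h)=1/2$ for all $g$.

If $(\partial X,\vartheta)$ were the Poisson boundary, then $w_n\vartheta(h)=\mathbb P(Z\in h\mid g_1,\dots,g_n)$ would converge to $0$ or $1$. This contradiction proves (3). ∎

## 7. Removing the moment hypothesis

By Section 6 and Proposition 8, Theorem B follows if, for essential actions, finite entropy alone gives $H(\ell(w_n))/n\to0$ for one choice of $o$. We adapt the "pin-down" idea of [CFFT], which is to record the increments at rare bad times. Lemma 5 takes the place of their pivots.

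**Step 1: convergence.** By (X2), a halfspace that meets both sets of a bottleneck contains its gate. Integrating Lemma 5 over $x$ with respect to $\nu$ gives a bottleneck $(A,B)$ with $\nu(A)\nu(B)>0$. Let $o$ be its gate.

If $\xi\in h$, then $\nu(w_n^{-1}h)\to1$. So $w_n^{-1}h$ eventually meets both $A$ and $B$, and hence contains $o$. Thus $w_no\to\xi$ almost surely.

**Step 2: backtracking is usually bounded.** For vertices $x,y,z$, let $(x|y)_z$ be the number of halfspaces containing $x$ and $y$ but not $z$. By (X1), $(x|y)_z\le d(z,y)$ and
$$|d_i(x,y)-d_i(x,z)-d_i(z,y)|\le2(x|y)_z.\tag{5}$$

Fix $0<\varepsilon\le1/9$ and take $\mathcal F$ from Lemma 5. By Step 1, almost surely only finitely many $m$ satisfy $\xi\in A$ and $w_mo\notin A$ for some $(A,B)\in\mathcal F$. Let $\rho$ be the largest value of $|w_m|$ over these $m$, or $0$ if there are none. Choose an integer $R$ such that $\mathbb P(\rho>R)\le\varepsilon$, $\mathbb P(|g_1|>R)\le\varepsilon$, and all gates of $\mathcal F$ lie within distance $R$ of $o$. We claim that, for every vertex $x$,
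$$\mathbb P\Big(\sup_{m\ge0}\,(x|w_mo)_o>R\Big)\le2\varepsilon.\tag{6}$$

Indeed, with probability at least $1-2\varepsilon$, we have $\rho\le R$ and there is $(A,B)\in\mathcal F$ with $x\in B$ and $\xi\in A$. Let $p$ be its gate. If $w_mo\in A$, every halfspace containing $x$ and $w_mo$ contains $p$, so $(x|w_mo)_o\le d(o,p)\le R$. Otherwise $(x|w_mo)_o\le|w_m|\le\rho\le R$. This proves (6).

**Step 3: recording the bad increments.** Call $k\ge1$ *bad* if $|g_k|>R$, or if $(o|w_lo)_{w_ko}>R$ for some $l\ge k$. Let $E_k$ be this event. We have
$$(o|w_lo)_{w_ko}=(w_k^{-1}o\,|\,g_{k+1}\cdots g_l\,o)_o,$$
so independence and (6) give $\mathbb P(E_k)\le3\varepsilon$. By (4), the variable $V=(g_1^{E_1},\dots,g_n^{E_n})$ has entropy at most $n\varphi(3\varepsilon)$.

Divide $\{1,\dots,n\}$ into single good indices and maximal runs $\{k+1,\dots,l\}$ of bad indices. At a good index, the $d_i$-distance from $o$ changes by at most $R$. For a run, either $k=0$ or $k$ is good. So by (5), the change across the run is within $2R$ of $d_i(w_ko,w_lo)$. Summing gives
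$$\Big|\,d_i(o,w_no)-\sum_{\text{runs}}d_i(w_ko,w_lo)\Big|\le2Rn\qquad(1\le i\le r).$$

For each run, the vector $(d_i(w_ko,w_lo))_i$ is a permutation of $\ell(g_{k+1}\cdots g_l)$, which $V$ determines. If there are $N$ bad indices, then $V$ leaves at most $(r!)^N(4Rn+1)^r$ possibilities for $\ell(w_n)$. Since $\mathbb EN\le3\varepsilon n$,
$$H(\ell(w_n))\le n\varphi(3\varepsilon)+3\varepsilon n\log(r!)+r\log(4Rn+1).$$
Divide by $n$, and let $n\to\infty$ and then $\varepsilon\to0$. This proves Theorem B. ∎
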